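\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\B}{\mathcal B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{chen}{Chen's theorem}
\newtheorem*{lemma}{Quadrant lemma}

\title[A one-page proof for Beatty sequences]
{A one-page proof of the $(\log N)^2$ lower bound\\
for exponential sums over Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Wooley, Chen constructed a Beatty sequence of finite
Diophantine type whose exponential sum up to $N$ has $L^1$ norm
$\gg(\log N)^2$ for infinitely many $N$. We give a self-contained one-page
proof, in which the sum is integrated against a single bounded trigonometric
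polynomial. Our example is $\lfloor\sqrt2\,(m-\frac12)\rfloor$, and the bound
holds for all large $N$. The same argument shows that every Beatty sequence
with irrational slope greater than $1$ satisfies the bound for infinitely
many $N$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\e(x)=\exp(2\pi ix)$, let $\{x\}$ be the fractional part of $x$, and
let $\|x\|$ be the distance from $x$ to the nearest integer. With
$\N=\{1,2,\dots\}$, put
\[
 \B=\B(\alpha,\beta)=\{\lfloor\alpha m+\beta\rfloor:m\in\N\},\qquad
 I(N)=\int_0^1\Bigl|\sum_{n\in\B\cap[1,N]}\e(n\theta)\Bigr|\,d\theta .
\]
Throughout, $\alpha>1$ and $\gamma=1/\alpha$. The number $\gamma$ has
\emph{finite type} if $\inf_{Q\in\N}Q^k\|Q\gamma\|>0$ for some $k$.

\subsection*{Known results}
Wooley \cite[Theorem~2.3]{Wooley} proved that
$I(N)\ll_{\alpha,\beta}(\log 2N)^2$ when $\gamma$ has finite type. He asked
\cite[p.~2760]{OWR} whether $I(N)\ll_{\alpha,\beta}\log N$ always holds.
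Chen \cite[Theorem~1.1]{Chen} showed that it does not.

\begin{chen}
There is $\alpha>1$ with $\inf_{Q\in\N}Q^2\|Q\gamma\|>0$ such that, for
$\beta=-\alpha/2$, one has $I(N_j)\gg(\log N_j)^2$ along a sequence of
integers $N_j\to\infty$.
\end{chen}

Chen's proof first treats a rational slope. It computes the discrete Fourier
transform of one period, bounds its mean from below, shows by Parseval's
identity that the bound survives a small shift of the frequencies, and combines
this with a lower bound for the Dirichlet kernel on a short interval. It then
builds a continued fraction with rapidly growing partial quotients, so that the
irrational sequence coincides with rational ones on long initial segments. We
know of no other proof. More recently, Alsalem \cite[\S3.3]{Alsalem} deduced
from an inverse Littlewood theorem that $I(N)/\log N\to\infty$ for irrational
slopes. This also answers Wooley's question, but the statement is qualitative
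and does not imply Chen's theorem.

\subsection*{What is new}
Our main contribution is a short, direct proof of Chen's theorem, in the
following stronger form.

\begin{theorem}\label{thm:main}
Let $\alpha=\sqrt2$ and $\beta=-\alpha/2$. Then $Q\|Q\gamma\|\ge1/4$ for all
$Q\in\N$, and
\[
 I(N)\ge\frac{(\log N-11)^2}{9\pi^2}\qquad\text{for all }N\ge10^5 .
\]
\end{theorem}

The whole proof is in Section~\ref{sec:proof}. It quotes no other result and
uses none of the steps listed above. The idea is that $\B\cap[1,N]$ has two
kinds of edge, one where $n$ crosses $0$ and one where $n\gamma$ crosses the end
of an arc modulo $1$. On a suitable two-dimensional progression these edges are
crossed independently, so the set looks like a quadrant. Each side of the
quadrant then contributes one logarithm.

Section~\ref{sec:general}, which is not needed for Chen's theorem, applies the
same argument to arbitrary parameters.

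\begin{theorem}\label{thm:general}
Let $\alpha>1$ be irrational and let $\beta$ be real. Then
$I(N)\ge(\log N)^2/600$ for infinitely many $N\in\N$. If $\gamma$ has finite
type, then $I(N)\gg_{\alpha,\beta}(\log N)^2$ for all large $N$.
\end{theorem}

Thus, for $\alpha>1$, Wooley's upper bound gives the true order of $I(N)$
whenever it applies.

Bounded trigonometric polynomials with coefficients of size $1/a$ go back to
Fej\'er, and their use as test functions is classical (see \cite{Zygmund}).
The principle that multidimensional structure yields a product of logarithms
appears in work of Petridis \cite{Petridis} and Hanson \cite{Hanson}, with
different hypotheses and proofs. Sanders \cite{Sanders} obtains one logarithm
from a half-graph pattern, which may be viewed as a one-edge relative of our
quadrant.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}
Let $A\subset\Z$ be finite, let $u,v,w\in\Z$, and let $K,L\ge3$ be integers.
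Suppose that for all odd integers $a,b$ with $|a|<K$ and $|b|<L$,
\[
 w+au+bv\in A\iff a>0\text{ and }b>0 .
\]
Then $S(\theta)=\sum_{n\in A}\e(n\theta)$ satisfies
$\int_0^1|S(\theta)|\,d\theta\ge\pi^{-2}(\log K-1)(\log L-1)$.
\end{lemma}

\begin{proof}
The Fej\'er kernel
$F_K(t)=\sum_{|a|<K}(1-|a|/K)\e(at)=K^{-1}\bigl|\sum_{j=1}^{K}\e(jt)\bigr|^2$
is nonnegative and has integral $1$ over a period. Termwise integration gives
\[
 T_K(x):=\sum_{\substack{|a|<K\\ a\text{ odd}}}
 \Bigl(1-\frac{|a|}K\Bigr)\frac{\e(ax)}a
 =\frac{\pi i}2\Bigl(\int_{x-1/2}^xF_K(t)\,dt-\int_x^{x+1/2}F_K(t)\,dt\Bigr),
\]
so $|T_K|\le\pi/2$. The coefficients of $T_K$ with $a>0$ have sum
\[
 h_K:=\sum_{\substack{0<a<K\\ a\text{ odd}}}\Bigl(\frac1a-\frac1K\Bigr)
 \ge\frac12\int_1^K\Bigl(\frac1t-\frac1K\Bigr)dt\ge\frac{\log K-1}2 .
\]
Expand $T_K$ and $T_L$ in the integral below. By orthogonality and the
hypothesis, exactly the terms with $a>0$ and $b>0$ survive. Hence
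\[
 h_Kh_L=\int_0^1\overline{S(\theta)}\,\e(w\theta)\,
 T_K(u\theta)\,T_L(v\theta)\,d\theta
 \le\frac{\pi^2}4\int_0^1|S(\theta)|\,d\theta .\qedhere
\]
\end{proof}

The equation $n=\lfloor\alpha m+\beta\rfloor$ says that
$0\le m+(\beta-n)\gamma<\gamma$, and this forces $m>0$ when $n>\beta$. So for
integers $n>\beta$ we have the usual criterion
\begin{equation}\label{eq:member}
 n\in\B\iff\{(\beta-n)\gamma\}<\gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\gamma=1/\sqrt2$ and $\beta\gamma=-1/2$. If $P$ is the integer nearest to
$Q\gamma$, then $0\le P\le Q$, and so
$\|Q\gamma\|=|Q^2-2P^2|/(2Q\gamma+2P)\ge1/(4Q)$.

Starting from $(17,12)$, the map $(p,q)\mapsto(3p+4q,\,2p+3q)$ produces
infinitely many solutions of $p^2-2q^2=1$. For each of them $p$ is odd,
$q<p\le3q/2$, and
\[
 \delta:=p-q\sqrt2=\frac1{p+q\sqrt2}\in\Bigl(0,\frac1{2q}\Bigr).
\]
Put $u=q$ and $v=4pq$, so that $u\gamma=(p-\delta)/2$ and
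$v\gamma=p^2+2q^2-\delta^2$. Let $N\ge6q^3$, and let $n=au+bv$ with $a,b$ odd
and $|a|,|b|<q$.

\smallskip
\emph{The sign of $b$ decides whether $n\in[1,N]$.} Since $|au|<v$, the integer
$n$ is nonzero and has the sign of $b$. Also $|n|<qv\le6q^3\le N$.

\smallskip
\emph{For $n\ge1$, the sign of $a$ decides whether $n\in\B$.} Since $ap$ is odd,
\[
 (\beta-n)\gamma=-\frac12-au\gamma-bv\gamma
 \equiv\xi\pmod1,\qquad\text{where }\xi=\frac\delta2\,(a+2b\delta).
\]
As $|2b\delta|<1$, the number $\xi$ has the sign of $a$, and
$0<|\xi|<\delta q/2<1/4$. Thus $\{\xi\}<1/4<\gamma$ if $a>0$, while
$\{\xi\}>3/4>\gamma$ if $a<0$. By \eqref{eq:member}, $n\in\B$ if and only if
$a>0$.

\smallskip
The lemma, with $A=\B\cap[1,N]$, $w=0$ and $K=L=q$, now gives
\[
 I(N)\ge\pi^{-2}(\log q-1)^2\qquad(N\ge6q^3).
\]
Taking $N=6q^3$ already proves Chen's theorem. For arbitrary
$N\ge10^5>6\cdot12^3$, use the last solution with $6q^3\le N$. The next value
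of $q$ is $2p+3q\le6q$, so $N<6^4q^3$. Hence $\log q-1>(\log N-11)/3>0$.
\end{proof}

\section{All irrational slopes}\label{sec:general}

For general $\alpha$ and $\beta$, Dirichlet's approximation theorem takes the
place of Pell's equation.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $p/q$ be a convergent of $\gamma$, so that $\gcd(p,q)=1$ and
$|\gamma-p/q|<q^{-2}$. We claim that, if $q$ is large enough in terms of
$\alpha$ and $\beta$, then
\begin{equation}\label{eq:general}
 I(N)\ge\tfrac1{100}\log q\,\log N\qquad\text{for all }N\ge q^6 .
\end{equation}

Put $K=\lfloor q^{1/2}\rfloor$ and $L=\lfloor N^{1/4}\rfloor$. For
$1\le j\le q$ the point $j\gamma$ is within $1/q$ of $jp/q$, and the points
$jp/q$ run through all multiples of $1/q$ modulo $1$. So every real number is at
distance less than $2/q$, modulo $1$, from one of these points $j\gamma$. We may
therefore choose integers $w,u\in[1,q]$ and reals $x,y$ with
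\[
 (\beta-w)\gamma\equiv x,\quad -u\gamma\equiv y\pmod1,
 \qquad |x|<\frac2q,\quad\frac3q<y<\frac7q .
\]
Dirichlet's theorem, applied to $q^2\gamma$, gives a multiple $v$ of $q^2$ and
a real $z$ with
\[
 q^2\le v\le q^3L,\qquad -v\gamma\equiv z\pmod1,\qquad|z|\le\frac1{qL}.
\]

Let $n=w+au+bv$ with $a,b$ odd, $|a|<K$ and $|b|<L$. Then
$|w+au|\le qK\le q^{3/2}<v$. So $n<0$ if $b<0$, while if $b>0$ and $q$ is large,
\[
 \max(0,\beta)<q^2-q^{3/2}\le n\le Lv\le q^3L^2\le N .
\]
Next, $(\beta-n)\gamma\equiv\xi\pmod 1$, where $\xi=ay+x+bz$. Since
$|x+bz|<3/q<y$, the number $\xi$ has the sign of $a$, and for large $q$,
\[
 0<|\xi|<Ky<7q^{-1/2}<\min(\gamma,1-\gamma).
\]
By \eqref{eq:member}, $n\in\B\cap[1,N]$ if and only if $a>0$ and $b>0$. The
lemma gives
\[
 I(N)\ge\frac{(\log K-1)(\log L-1)}{\pi^2}
 =\frac{1+o(1)}{8\pi^2}\log q\,\log N
\]
as $q\to\infty$, uniformly for $N\ge q^6$. Since $8\pi^2<100$, this proves
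\eqref{eq:general}.

Taking $N=q^6$ gives the first assertion. Now suppose that
$\|Q\gamma\|\ge cQ^{-k}$ for all $Q\in\N$, where $c>0$. Consecutive convergent
denominators satisfy $\|q_j\gamma\|<1/q_{j+1}$, so $q_{j+1}<q_j^k/c$. For large
$N$, choose $j$ with $q_j^6\le N<q_{j+1}^6$. Then $\log q_j\gg_\alpha\log N$,
and \eqref{eq:general} gives the second assertion.
\end{proof}

Letting first $N\to\infty$ and then $q\to\infty$ in \eqref{eq:general} also
gives an elementary proof of Alsalem's conclusion $I(N)/\log N\to\infty$, for
every irrational $\alpha>1$ and every $\beta$.

\end{document}
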